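\documentclass[12pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\zt}{\zeta^{\operatorname{top}}}
\newcommand{\vol}{\operatorname{vol}}

\title{Reparametrisation of jets and the poles of the zeta function of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every dimension $n$, which numbers occur as poles of the topological zeta function of an ideal, or as real parts of poles of its Igusa zeta function over an arbitrary $p$-adic field. They are the rational numbers in $[-(n-1),0)$ and the numbers $-(n-1)-1/i$ with $i\geq 1$. The latter arise only from curvilinear fat points. The case $n=2$ of the topological statement is due to Van Proeyen and Veys. The proof rests on a divisibility property which is independent of the number of equations: the class of the space of $m$-jets at any point of embedding dimension at least two is a multiple of $\LL^{m}$. We also obtain sharp refinements for fat points and for schemes with few equations.
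\end{abstract}
\maketitle

\section{Introduction and statement of results}
This note concerns the poles of the zeta functions attached to an ideal $\fa$ on a smooth variety of dimension $n$. A principalization of $\fa$ provides a list of candidate poles, most of which cancel. We ask which numbers can survive as $\fa$ varies. We begin with what is known, and then describe the idea of the proof. Definitions are recalled in sections 2 and 5.

\subsection{Earlier work}
For a principal ideal and $n\geq2$, Segers \cite{Seg} showed that the poles of Igusa's zeta function have real part at least $-n/2$. He deduced this from the divisibility, by a large power of $p$, of the number of solutions of a congruence. Segers, Van Proeyen and Veys \cite{SPV} proved the corresponding divisibility for jet spaces in the Grothendieck ring, and so obtained the same bound for the topological zeta function. Finer results on principal ideals are found in \cite{SV} and \cite{LSV}.

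Zeta functions of arbitrary ideals are studied by Veys and Z\'u\~niga-Galindo in \cite{VZ}. In dimension two, Van Proeyen and Veys \cite{VV} found the complete set of poles in the topological case, by analysing the configuration of exceptional curves. As far as we know the problem has remained open for every $n\geq 3$. The analysis of exceptional curves is special to surfaces. The divisibility argument of \cite{Seg} weakens with each additional equation, and says nothing for ideals with more than $n$ generators.

\subsection{The geometric idea}
Let $Z$ be defined in $b$ variables by equations without linear terms, and consider an $m$-jet on $Z$ vanishing to order $e\leq m/2$ at the origin. There are two reasons for it to move in a large affine space, and neither depends on the equations.

The first is that we may reparametrise the source. On the blow-up of the origin this moves the radial coordinate freely, which accounts for $m-e$ parameters. The second is that the equations do not see the last $e$ coefficients of the $b-1$ angular coordinates. Together these give
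$$(m-e)+(b-1)e=m+(b-2)e$$
parameters, which is at least $m$ as soon as $b\geq 2$.

A $p$-adic integer cannot be reparametrised. In that setting we move the radial coordinate instead by the flow of a logarithmic vector field on a resolution.

\subsection{Results of this paper}
Put
$$\mathcal{P}_{n}=\big(\mathbf{Q}\cap[-(n-1),0)\big)\cup\Big\{-(n-1)-\frac1i\;:\;i=1,2,3,\dots\Big\}.$$
We call a rational point $x$ of a scheme $Z$ over a field $F$ \emph{curvilinear of length $i$} if $\cO_{Z,x}\cong F[z]/(z^{i})$. Such a point is isolated. We say that $(Z,x)$ is a \emph{hypersurface singularity} if $\widehat{\cO}_{Z,x}$ is the quotient of a power series ring by a principal ideal, possibly zero.

\begin{theorem}\label{top}
The set of all poles of the local topological zeta functions $\zt_{\fa,x}(s)$, for nonzero ideals $\fa$ on smooth complex varieties of dimension $n$, is $\mathcal{P}_{n}$. There is a pole less than $-(n-1)$ if and only if $x$ is a curvilinear point of the scheme defined by $\fa$. If its length is $i$, the only pole is $-(n-1)-1/i$.
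\end{theorem}

This is deduced in section 4 from a statement about jets, which we prove in section 3. Write $J_{m}(Z,x)$ for the space of $m$-jets on $Z$ centred at $x$, and $\LL$ for the class of the affine line.

\begin{theorem}\label{div}
Let $Z$ be a scheme of finite type over a field $F$ of characteristic $0$, and let $x\in Z(F)$ have embedding dimension $b\geq 2$. Then $[J_{m}(Z,x)]$ is divisible by $\LL^{\lceil\kappa m\rceil}$ in $K_{0}(\operatorname{Var}_{F})$ for all $m\geq 0$, in each of the following cases.
\begin{itemize}
\item[(a)] $\kappa=1$, with no further hypothesis.
\item[(b)] $\kappa=1+(b-2)/\theta$, if the maximal ideal of $\cO_{Z,x}$ satisfies $\fm^{\theta}=0$.
\item[(c)] $\kappa=1+(n-r)/2$, if $Z$ is defined by $r\leq n-2$ equations in a smooth variety of dimension $n$ and $(Z,x)$ is not a hypersurface singularity.
\end{itemize}
\end{theorem}

In each case it follows that the poles are at least $-(n-\kappa)$, where $n$ is the dimension of the ambient variety. We will see that all three bounds are sharp. In section 5 we prove the arithmetic counterpart, with no assumption on the prime or on the reduction of the equations.

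\begin{theorem}\label{padic}
Let $K$ be a finite extension of $\mathbf{Q}_{p}$. The set of real parts of poles of the Igusa zeta functions $\zeta_{f,\Phi}(s)$, for $K$-analytic maps $f=(f_{1},\dots,f_{r})$ in $n$ variables and with $r$ arbitrary, is $\mathcal{P}_{n}$. Moreover:
\begin{itemize}
\item A pole of real part $-(n-1)-1/i$ occurs only if the support of $\Phi$ contains a curvilinear point of $\{f=0\}$ of length $i$.
\item If $r\leq n-2$, a pole of real part less than $-(n+r-2)/2$ occurs only if the support of $\Phi$ contains a singular point of $\{f=0\}$ which is a hypersurface singularity.
\end{itemize}
\end{theorem}

\begin{remark}
Segers and Veys \cite{SV} conjecture a description of the smallest poles of \emph{principal} ideals, with threshold $-(n-1)/2$. That is a different question, and we do not treat it here.
\end{remark}

\section{Jets and zeta functions}
\subsection{Jet spaces}
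The scheme $J_{m}(Z,x)$ parametrises morphisms $\operatorname{Spec}F[t]/(t^{m+1})\rightarrow Z$ sending the closed point to $x$. It depends only on $\widehat{\cO}_{Z,x}$.

We will use the following standard \emph{fibre principle}. Let $S\rightarrow B$ be a morphism of schemes of finite type over $F$. Suppose that for every scheme-theoretic point $\eta$ of $B$ the class of the fibre $S_{\eta}$ is divisible by $\LL^{c}$ in $K_{0}(\operatorname{Var}_{F(\eta)})$. Then $[S]$ is divisible by $\LL^{c}$. Indeed, a relation in the Grothendieck ring over a generic point spreads out to an open set, and one concludes by Noetherian induction.

\subsection{The topological zeta function}
Let $X$ be a smooth complex variety of dimension $n$, let $\fa$ be a nonzero ideal defining $Z\subset X$, and let $x\in Z$. Choose a principalization $h:Y\rightarrow X$ which is an isomorphism outside $Z$. Write $\fa\cO_{Y}=\cO_{Y}(-\sum N_{i}E_{i})$ and $K_{Y/X}=\sum(\nu_{i}-1)E_{i}$, where $\sum E_{i}$ has simple normal crossings. For a set of indices $I$, let $E_{I,x}$ consist of the points of $h^{-1}(x)$ lying on $E_{i}$ exactly when $i\in I$.

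\begin{definition}[\cite{DL92}, \cite{VZ}]
The local topological zeta function of $\fa$ at $x$ is
$$\zt_{\fa,x}(s)=\sum_{I}\chi(E_{I,x})\prod_{i\in I}\frac{1}{\nu_{i}+N_{i}s}.$$
\end{definition}

Let $S\mapsto[S]_{u}\in\mathbf{Z}[u]$ be the virtual Poincar\'e polynomial, normalised so that $[\mathbf{A}^{1}]_{u}=u^{2}$ and $[S]_{1}=\chi(S)$. Put
$$P_{\fa}(u,T)=\sum_{m\geq0}[J_{m}(Z,x)]_{u}\,u^{-2nm}\,T^{m}.$$
We need the following consequence of the change of variables formula of motivic integration.

\begin{theorem}[\cite{DL99}, \cite{VZ}]
We have
\begin{equation}\label{dl}
1-(1-T)P_{\fa}(u,T)=\sum_{I}[E_{I,x}]_{u}\prod_{i\in I}\frac{u^{2}-1}{u^{2\nu_{i}}T^{-N_{i}}-1}.
\end{equation}
\end{theorem}

The left hand side is the generating series for the measures of the sets of arcs at $x$ along which $\fa$ has a given order, the total measure being $1$. Take $u>1$ real and $T=u^{-2s}$. Then \eqref{dl} gives
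\begin{equation}\label{lim}
\lim_{u\rightarrow1^{+}}(u^{2}-1)P_{\fa}(u,u^{-2s})=\frac{1-\zt_{\fa,x}(s)}{s},
\end{equation}
uniformly on compact sets avoiding $0$ and the numbers $-\nu_{i}/N_{i}$.

\begin{lemma}\label{shift}
Pulling $\fa$ back to $X\times\mathbf{A}^{1}$ does not change the topological zeta function. If $w$ is the coordinate on $\mathbf{A}^{1}$ and $s_{0}$ is a pole for $\fa$, then $s_{0}-1$ is a pole for $\fa+(w)$.
\end{lemma}
\begin{proof}
The first operation leaves $P_{\fa}(u,T)$ unchanged, and the second replaces it by $P_{\fa}(u,u^{-2}T)$. Now apply \eqref{lim}.
\end{proof}

\section{Divisibility of jet spaces}
\subsection{Congruences over a discrete valuation ring}
The following lemma is needed only for case (c) and its $p$-adic analogue. It is the argument of \cite{Seg} and \cite{SPV}, written for several equations whose coefficients may depend on the uniformiser.

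Let $R$ be either $F[[t]]$, or the ring of integers of a $p$-adic field, with uniformiser $t$ and residue field $\mathbf{F}_{q}$. In the first case the \emph{size} of a constructible subset of $(R/t^{j+1})^{l}$ is its class in $K_{0}(\operatorname{Var}_{F})$. In the second it is the cardinality, and $\LL$ stands for $q$.

\begin{lemma}\label{hensel}
Let $g=(g_{1},\dots,g_{r})$ be polynomials over $R$ in $l$ variables, with $r\geq1$ and $d=l-r\geq1$. Let $S$ be the set of $y\in(R/t^{j+1})^{l}$ such that $g(y)=0$ and $y\bmod t$ lies in a given constructible set. Then the size of $S$ is divisible by $\LL^{\lceil(d+1)j/2\rceil}$.
\end{lemma}
\begin{proof}
Let $a(y)\in\mathbf{N}\cup\{\infty\}$ be the least $a$ such that the image of the Jacobian matrix $dg(y)$ contains $t^{a}R^{r}$. By Nakayama's lemma the condition $a(y)\leq a$ depends only on $y\bmod t^{a+1}$. Put $k=\lfloor j/2\rfloor+1$. We partition $(R/t^{j+1})^{l}$ into the residue classes modulo $t^{k}$ on which $a(y)\geq k$, and, for each $a<k$, the residue classes modulo $t^{a+1}$ on which $a(y)=a$.

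It suffices to show that $S$ meets each class in a set which is empty or of size $\LL^{c}$ with $c\geq(d+1)j/2$. When $R=F[[t]]$ this reduction is the fibre principle, and we extend $F$ to the field of definition of the class.

Consider first a class $y=y_{0}+t^{k}z$ with $a(y_{0})\geq k$. Here $z$ is taken modulo $t^{\lceil j/2\rceil}$. Since $2k\geq j+1$, the equations become $g(y_{0})+t^{k}dg(y_{0})z=0$. One of the $r$ elementary divisors of $dg(y_{0})$ vanishes modulo $t^{\lceil j/2\rceil}$. So the solutions, if there are any, form a coset of a module of length at least $(d+1)\lceil j/2\rceil$.

Consider next a class $y=y_{0}+t^{a+1}z$ with $a(y_{0})=a\leq j/2$. Here $z$ is taken modulo $t^{j-a}$. Make invertible linear changes of the $z_{i}$ and of the $g_{i}$ which bring $dg(y_{0})$ to diagonal form, with entries $t^{a_{i}}$ and $a_{1}\leq\dots\leq a_{r}=a$. Then
$$g_{i}(y)=g_{i}(y_{0})+t^{a+1+a_{i}}\big(z_{i}+tH_{i}(z)\big)$$
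for polynomials $H_{i}$ over $R$. The substitution $w_{i}=z_{i}+tH_{i}(z)$ for $i\leq r$, and $w_{i}=z_{i}$ for $i>r$, is invertible modulo every power of $t$. If the $i$-th equation is solvable, it prescribes $w_{i}$ modulo $t^{j-a-a_{i}}$. So a nonempty set of solutions has size $\LL^{c}$, where
$$c=d(j-a)+\sum_{i}a_{i}\geq d(j-a)+a=\frac{(d+1)j}{2}+(d-1)\Big(\frac j2-a\Big).$$
The last term is non-negative.
\end{proof}

\subsection{Straightening the radial coordinate}
\begin{proof}[Proof of theorem \ref{div}]
Eliminating variables by the implicit function theorem, we write
$$\widehat{\cO}_{Z,x}=F[[x_{1},\dots,x_{b}]]/(f_{1},\dots,f_{r'}),$$
where the $f_{k}$ have order at least $2$. In case (c) each elimination removes one variable and one equation. We may therefore take $b-r'=n-r$, and $r'\geq2$ by hypothesis. Thus $\kappa\leq b/2$ in case (c). The same inequality holds in case (a), and in case (b) because $\theta\geq2$.

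Every $m$-jet whose coordinates all have order greater than $m/2$ lies on $Z$. These jets form an affine space of dimension $b\lceil m/2\rceil\geq\kappa m$.

We partition the remaining jets on $Z$ into strata $W_{e,i}$. Here $e$ is the least order of a coordinate, so that $1\leq e\leq m/2$, and $i$ is the first index at which it is attained. Let $W^{\circ}_{e,i}\subset W_{e,i}$ be the locus where $x_{i}(t)=\lambda t^{e}$ for some $\lambda\neq0$. Identify $\mathbf{A}^{m-e}$ with the space of polynomials
$$\varphi(t)=t+\varphi_{1}t^{2}+\dots+\varphi_{m-e}t^{m-e+1}.$$
Each of these defines an automorphism of $F[t]/(t^{m+1})$, and composition with it preserves $W_{e,i}$. The coefficient of $t^{e+k}$ in $\varphi^{e}$ is $e\varphi_{k}$ plus a polynomial in $\varphi_{1},\dots,\varphi_{k-1}$. As $e$ is invertible in $F$, any $x_{i}(t)$ of order $e$ is congruent modulo $t^{m+1}$ to $\lambda\varphi(t)^{e}$ for a unique pair $(\lambda,\varphi)$, which depends regularly on $x_{i}(t)$. Hence
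$$\mathbf{A}^{m-e}\times W^{\circ}_{e,i}\longrightarrow W_{e,i},\qquad(\varphi,\gamma)\mapsto\gamma\circ\varphi$$
is an isomorphism.

On $W^{\circ}_{e,i}$ write $x_{k}=t^{e}y_{k}$ for $k\neq i$. The $y_{k}$ are taken modulo $t^{m-e+1}$, and $y_{k}(0)=0$ for $k<i$. Since $f$ has order at least $2$, we have $f(x)\equiv t^{2e}g_{\lambda}(y)$ modulo $t^{m+1}$, for a tuple $g_{\lambda}$ of polynomials over $F[\lambda][t]$. The equations of $Z$ read
\begin{equation}\label{slice}
g_{\lambda}(y)\equiv0\pmod{t^{m-2e+1}}.
\end{equation}
They do not involve the last $e$ coefficients of any $y_{k}$. Let $S_{e,i}$ be the space of pairs $(\lambda,\,y\bmod t^{m-2e+1})$ subject to the above conditions. We obtain
\begin{equation}\label{stratum}
[W_{e,i}]=\LL^{m+(b-2)e}\,[S_{e,i}].
\end{equation}
This proves (a).

In case (b) we have $x_{i}(t)^{\theta}\equiv0\pmod{t^{m+1}}$ on $W_{e,i}$. The stratum is therefore empty unless $e>m/\theta$, and \eqref{stratum} gives the claim.

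In case (c), the system \eqref{slice} has $r'$ equations in $b-1$ unknowns, and $b-1-r'=n-r-1\geq1$. Apply lemma \ref{hensel} to the fibres of $\lambda:S_{e,i}\rightarrow\mathbf{G}_{m}$. It shows that $[S_{e,i}]$ is divisible by $\LL^{\lceil(\kappa-1)(m-2e)\rceil}$. We conclude from
$$m+(b-2)e+(\kappa-1)(m-2e)=\kappa m+(b-2\kappa)e\geq\kappa m.\qedhere$$
\end{proof}

\begin{remark}
If $Z$ has no isolated points, then a point of embedding dimension less than two is a smooth point of a curve. By the fibre principle, the class of the full jet scheme $J_{m}(Z)$ is then divisible by $\LL^{m}$.
\end{remark}

\section{Poles of the topological zeta function}
\subsection{From divisibility to poles}
The passage from divisibility to poles follows an idea of \cite{Seg} and \cite{SPV}.

\begin{lemma}\label{bound}
Let $\kappa\leq n$ be rational, and suppose that $[J_{m}(Z,x)]$ is divisible by $\LL^{\lceil\kappa m\rceil}$ for all $m$. Then $\zt_{\fa,x}$ has no pole less than $-(n-\kappa)$.
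\end{lemma}
\begin{proof}
By \eqref{dl}, $P_{\fa}$ is a rational function of $T$ with denominator $(1-T)\prod_{i}(1-u^{-2\nu_{i}}T^{N_{i}})$. Regard it as a function over the complete valued field $\mathbf{C}((u^{1/N}))$, where $N=\prod N_{i}$ and $v(u)=1$. The coefficient of $T^{m}$ has valuation at least $-2(n-\kappa)m$. So the series converges, and has no pole, where $v(T)>2(n-\kappa)$. The roots of the $i$-th factor have valuation $2\nu_{i}/N_{i}$. It follows that
$$(1-T)\,P_{\fa}(u,T)\prod_{\nu_{i}/N_{i}\leq n-\kappa}(1-u^{-2\nu_{i}}T^{N_{i}})$$
is a polynomial in $T$. Its coefficients lie in $\mathbf{Z}[u,u^{-1}]$, as do those of $P_{\fa}$.

Thus for every real $u>1$ the function $P_{\fa}(u,u^{-2s})$ is holomorphic on $\operatorname{Re}s<-(n-\kappa)$. The convergence in \eqref{lim} is uniform on a small circle around any point of this half-plane. By Cauchy's formula the limit has no pole there.
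\end{proof}

\subsection{The classification}
Let $\fa$ be a monomial ideal on $\mathbf{A}^{n}$. For $\alpha\in\mathbf{R}^{n}_{\geq0}$ let $N(\alpha)$ be the least $\alpha$-weight of a monomial in $\fa$. Sorting arcs by the orders of their coordinates, we find that the left hand side of \eqref{dl} equals $(u^{2}-1)^{n}\sum_{\alpha\in\mathbf{Z}^{n}_{>0}}u^{-2|\alpha|}T^{N(\alpha)}$. For $s>0$ these Riemann sums give
\begin{equation}\label{mon}
\zt_{\fa,0}(s)=\int_{\mathbf{R}^{n}_{\geq0}}\exp\big(-|\alpha|-sN(\alpha)\big)\,d\alpha.
\end{equation}

\begin{proof}[Proof of theorem \ref{top}]
If $(Z,x)$ has embedding dimension at least two, then theorem \ref{div}(a) and lemma \ref{bound} exclude poles less than $-(n-1)$. The same holds at a smooth point of a curve, where $J_{m}(Z,x)=\mathbf{A}^{m}$. In all other cases $x$ is curvilinear, of length $i$ say. Since $P_{\fa}$ depends only on $n$ and $\widehat{\cO}_{Z,x}$, we may take $\fa=(z^{i},w_{1},\dots,w_{n-1})$. Then \eqref{mon} gives
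$$\zt_{\fa,x}(s)=\frac{i(n-1)+1}{is+i(n-1)+1}.$$
All poles are negative rational numbers, so it remains only to realise those in $[-(n-1),0)$.

The integer $-k$ is a pole for the ideal generated by $k$ coordinates. For the other values it suffices, by lemma \ref{shift}, to realise each rational number in $(-1,0)$ in the plane. This is known from \cite{VV}, but an explicit ideal will be useful later. Write the number as $-(1+c)/(a+c)$ with integers $a\geq2$ and $c\geq1$, and take $\fa=(x^{a+c},x^{a}y)$. Then \eqref{mon} gives
$$\zt_{\fa,0}(s)=\frac{1}{(1+s)(1+as)}+\frac{s}{(1+s)\big(1+c+(a+c)s\big)}.$$
As $(1+c)/(a+c)$ differs from $1$ and from $1/a$, we have the desired pole.
\end{proof}

The bounds obtained from cases (b) and (c) of theorem \ref{div} are attained as well.

\begin{example}
Let $n\geq3$ and $\theta\geq3$. In the variables $x,y_{1},\dots,y_{n-1}$, let $\fa$ be generated by $x^{\theta}$ and all the $xy_{j}$ and $y_{j}y_{k}$. Then $b=n$ and $\fm^{\theta}=0$. Put $\ell(s)=\theta s+1+(n-1)(\theta-1)$. Then \eqref{mon} gives
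$$\zt_{\fa,0}(s)=\frac{1}{\ell(s)}\Big(1+\frac{(n-1)(\theta-2)}{n+2s}\Big)+\frac{n-1}{n+2s}.$$
At the zero of $\ell$ the bracket equals $1-\theta(n-1)/(n-2)\neq0$. So $-(n-1)+(n-2)/\theta$ is a pole.
\end{example}

\begin{example}
Let $2\leq r\leq n-2$, let $Q$ be a nondegenerate quadratic form in $n-r$ variables $z$, and take $\fa=x\cdot(y_{1},\dots,y_{r-1},Q(z))$. This does not define a hypersurface singularity. Put $\delta=n-r$. One blow-up shows that the zeta function of $Q$ has denominator $(s+1)(2s+\delta)$, with numerator $\delta$ if $\delta$ is even and $s+\delta$ if $\delta$ is odd. So $-\delta/2$ is a pole for $Q$. The independent factor $x$ multiplies the zeta function by $1/(s+1)$. By lemma \ref{shift}, $\fa$ has the pole $-(r-1)-\delta/2=-(n+r-2)/2$.
\end{example}

\section{Poles of Igusa's zeta function}
Let $K$ have ring of integers $\cO$, uniformiser $\pi$ and residue field $\mathbf{F}_{q}$. We normalise so that $|\pi|=q^{-1}$ and $\vol(\cO)=1$. Let $f$ be a $K$-analytic map on an open subset of $K^{n}$, nowhere locally zero, and put $\|f\|=\max_{k}|f_{k}|$. For a locally constant function $\Phi$ of compact support, set
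$$\zeta_{f,\Phi}(s)=\int\Phi(x)\,\|f(x)\|^{s}\,dx.$$
By \cite{VZ} this is a rational function of $T=q^{-s}$, and each nonzero pole satisfies $T^{N}=q^{\nu}$ for some positive integers $N,\nu$. We write $v_{q}$ for the $p$-adic valuation on $\overline{\mathbf{Q}}_{p}$ with $v_{q}(q)=1$.

\subsection{Logarithmic flows}
The next lemma takes the place of reparametrisation. Its proof is a variant of Igusa's argument that his zeta functions vanish for characters of large conductor, \emph{cf.} \cite{Igu}.

We use resolution of singularities in the following form, see \cite{Hir} and \cite{DvdD}. Given finitely many nonzero power series converging on $\cO^{b}$, there are a compact $K$-analytic manifold $M$ and an analytic map $h:M\rightarrow\cO^{b}$, which is an isomorphism outside closed sets of measure zero. In suitable coordinates centred at any point of $M$, the pull-backs of the series and the Jacobian of $h$ are monomials times units.

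\begin{lemma}\label{flow}
Let $g(z,y)$ be a tuple of power series converging on $\cO\times\cO^{b-1}$, and let $\Omega\subset\cO^{b-1}$ be compact and open. Put
$$\mu_{j}(z)=\vol\{y\in\Omega:\|g(z,y)\|\leq q^{-j-1}\}.$$
There is an integer $c\geq1$ such that $\mu_{j}(\lambda z)=\mu_{j}(z)$ for all $z\in\pi^{c}\cO$, all $\lambda\in1+\pi^{c}\cO$ and all $j$.
\end{lemma}
\begin{proof}
Resolve $z$ together with the nonzero components of $g$. Near a point of $M$ we have $z=\varepsilon(w)w^{\alpha}$ with $\varepsilon$ a unit. If $\alpha\neq0$, say $\alpha_{1}>0$, we replace $w_{1}$ by $w_{1}(\varepsilon(w)/\varepsilon(0))^{1/\alpha_{1}}$ and so make $\varepsilon$ constant. Shrink the chart until all the units have constant absolute value. By compactness, $h^{-1}(\cO\times\Omega)$ is a finite disjoint union of compact open sets $U$, each contained in such a chart.

On a set $U$ with $\alpha=0$ the function $|z|$ is a nonzero constant. So $U$ does not meet $\{z\in\pi^{c}\cO\}$ when $c$ is large.

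On the other sets, consider the flow $w_{1}\mapsto\tau w_{1}$ of the vector field $w_{1}\partial/\partial w_{1}$. For $\tau$ close to $1$ it preserves the compact open set $U$, the function $\|g\|$ and the measure $h^{*}(dz\,dy)$. It multiplies $z$ by $\tau^{\alpha_{1}}$. When $c$ is large, every $\lambda\in1+\pi^{c}\cO$ is of this form, for each of the finitely many $U$.

Hence the push-forward under $z$ of the measure $dz\,dy$ on $\{y\in\Omega,\ \|g\|\leq q^{-j-1}\}$ is invariant under $1+\pi^{c}\cO$ over $\pi^{c}\cO$, with $c$ independent of $j$. Its density is the locally constant function $\mu_{j}$.
\end{proof}

\subsection{Divisibility of volumes}
For a ball $B$ put $V_{m}(B)=\vol\{x\in B:\|f(x)\|\leq q^{-m-1}\}$.

\begin{lemma}\label{volume}
Let $f(x)=0$, and let $B$ be a sufficiently small ball centred at $x$.
\begin{itemize}
\item[(i)] If $x$ is curvilinear of length $i$, then $V_{m+i}(B)=q^{-i(n-1)-1}V_{m}(B)>0$ for large $m$.
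\item[(ii)] Otherwise $v_{q}(V_{m}(B))\geq-(n-\kappa)m-C$ for all $m\geq0$, where $C$ is a constant and $\kappa=1$. If $r\leq n-2$, and $x$ is either a smooth point or not a hypersurface singularity, we may take $\kappa=1+(n-r)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $x=0$. We first remove linear terms without changing $\|f\|$. Suppose that $df(0)\neq0$ and that $f_{1}$ has the linear part of largest norm, say $q^{-a}$. After a substitution in $\operatorname{GL}_{n}(\cO)$, the function $w=\pi^{-a}f_{1}$ has linear part $x_{1}$. The coordinates $(w,x_{2},\dots,x_{n})$ preserve small balls centred at $0$ and the measure on them. We have $f_{k}=f_{k}|_{w=0}+wH_{k}$, with $|H_{k}|\leq q^{-a}$ near $0$. Therefore
$$\|f\|=\max\big(q^{-a}|w|,\|f'\|\big),\qquad f'=(f_{2},\dots,f_{r})|_{w=0}.$$
For large $m$, the volume $V_{m}$ for $f$ is thus $q^{a-m-1}$ times that for $f'$. This step lowers $n$ and $r$ by one and preserves the local ring of $\{f=0\}$.

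Repeating it, we reduce to a tuple $f$ of order at least two in $b$ variables, and must prove the assertions with $b$ in place of $n$. Assertion (i) is now immediate: either $b=0$ and $i=1$, or $b=1$ and $\|f\|$ is a constant multiple of $|x_{1}|^{i}$. If $b\geq1$ and $f$ vanishes identically, then $V_{m}$ is constant and $\kappa\leq b$, so (ii) holds.

In the remaining case $b\geq2$, and $b\geq2\kappa$ as in section 3. After rescaling the variables we may assume that the coefficients of $f$ lie in $\cO$ and tend to zero. Partition $\cO^{b}\setminus\{0\}$ according to the first coordinate $x_{i}$ of largest absolute value. On the $i$-th part put $x_{i}=z$ and $x_{k}=zy_{k}$ for $k\neq i$. Then $y$ ranges over the set $\Omega_{i}\subset\cO^{b-1}$ where $y_{k}\in\pi\cO$ for $k<i$. We have
$$dx=|z|^{b-1}dz\,dy,\qquad f=z^{2}g^{(i)}(z,y),$$
where $g^{(i)}$ has coefficients in $\cO$.

Let $\mu^{(i)}_{j}$ be the function of lemma \ref{flow} for $g^{(i)}$ and $\Omega_{i}$. Choose one $c$ which works for all $i$, and let $B=\pi^{e_{0}}\cO^{b}$ with $e_{0}\geq c$. For $m\geq2e_{0}$ we obtain
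$$V_{m}(B)=q^{-b(\lfloor m/2\rfloor+1)}+\sum_{i}\ \sum_{e_{0}\leq e\leq m/2}\ \sum_{z}q^{-be-c}\,\mu^{(i)}_{m-2e}(z),$$
where $z$ runs over representatives of $\pi^{e}\cO^{\times}/(1+\pi^{c}\cO)$.

The first term has valuation at least $-(b-\kappa)m-b$, because $\kappa\leq b/2$. Next, $q^{(b-1)(j+1)}\mu^{(i)}_{j}(z)$ is the number of solutions in $\Omega_{i}$ of $g^{(i)}(z,y)\equiv0$ modulo $\pi^{j+1}$. Its valuation is at least $(\kappa-1)j$. This is trivial when $\kappa=1$, and is lemma \ref{hensel} otherwise. So each remaining term has valuation at least
\begin{multline*}
-be-c-(b-1)(m-2e+1)+(\kappa-1)(m-2e)\\
=-(b-\kappa)m+(b-2\kappa)e-(c+b-1).
\end{multline*}
Since $b\geq2\kappa$, this proves (ii).
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of theorem \ref{padic}]
Two balls are nested or disjoint. By compactness, $\Phi$ is therefore a linear combination of characteristic functions of balls $B$, on each of which either $\|f\|$ is constant, or $\|f\|\leq1$ and lemma \ref{volume} applies. Balls of the first kind contribute no poles. For those of the second kind we have
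\begin{equation}\label{series}
\int_{B}\|f\|^{s}dx=\vol(B)-(1-T)\sum_{m\geq0}V_{m}(B)T^{m}.
\end{equation}

In case (i) of the lemma, all poles of the series have real part $-(n-1)-1/i$. There is such a pole, as one sees from the radius of convergence.

In case (ii) the series, which has rational coefficients, converges $p$-adically where $v_{q}(T)>n-\kappa$. A pole with $T^{N}=q^{\nu}$ has $v_{q}(T)=\nu/N$ under any embedding into $\overline{\mathbf{Q}}_{p}$. Hence $\operatorname{Re}s=-\nu/N\geq-(n-\kappa)$.

It remains to realise the rational numbers in $[-(n-1),0)$. We take $\Phi$ to be the characteristic function of $\cO^{n}$. Adjoining a new variable as a component of $f$ multiplies $V_{m}$ by $q^{-m-1}$, and so by \eqref{series} shifts poles by $-1$. Unused variables change nothing, and coordinate functions give the integers. So it suffices, as before, to consider $f=(x^{a+c},x^{a}y)$ with $a\geq2$ and $c\geq1$. Put $A(s)=(1-q^{-1})/(1-q^{-1-s})$. Integrating first over $y$, we find
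$$\zeta_{f,\Phi}(s)=A(s)A(as)+\big(1-A(s)\big)A\big(c+(a+c)s\big).$$
This has a pole at $s=-(1+c)/(a+c)$.
\end{proof}

\begin{remark}
Lemma \ref{volume} has the following elementary consequence. Consider any nonzero finite system of polynomials over $\cO$, none of whose zeros in $\cO^{n}$ is a curvilinear point of the scheme it defines over $K$. Then the number of solutions modulo $\pi^{m}$ is divisible by $q^{m-C}$ for some constant $C$ and all $m\geq C$, however many equations there are. The congruence $z^{i}\equiv0$, which has $q^{m-\lceil m/i\rceil}$ solutions, shows that the hypothesis is needed.
\end{remark}

\end{document}
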